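\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\nvol}{\widehat{\operatorname{vol}}}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Toroidalization and boundedness of klt singularities}
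\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an $\epsilon$-log canonical singularity has small local volume if and only if one can extract over it a transversal $A_m$ singularity, with $m$ large, whose exceptional divisors have bounded log discrepancy. These divisors can be taken to be log canonical places of a bounded complement. Thus, toric singularities are the only obstruction to boundedness up to degeneration. Along the way, we bound the log discrepancies in Moraga's toroidalization of finite actions. We also prove that every divisor of bounded log discrepancy over a klt singularity becomes toroidal after a bounded number of dlt modifications of bounded complements.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fano varieties of a fixed dimension are bounded once their log discrepancies are kept away from zero~\cite{Bir21}. The local analogue is false: the Du Val singularities $A_m$ are canonical and unbounded. The aim of this article is to show that, in every dimension, this example is the only reason for the failure.

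The invariant that governs boundedness of klt singularities is Li's local volume $\nvol(X;x)$~\cite{Li18}. Xu and Zhuang proved that singularities with local volume bounded below are bounded up to special degeneration~\cite{XZ24}. Much less is known about \emph{collapsing} sequences, that is, sequences whose local volumes tend to zero.

One cause of collapsing is topological, because the order of the regional fundamental group is at most $n^n/\nvol(X;x)$~\cite{XZ21}. Moraga showed that this group is carried, up to bounded index, by a toric singularity over the germ, and he predicted further toroidalization principles~\cite{Mor21}. However, simply connected singularities can collapse as well (Example~\ref{ex:cA}). We prove a toroidalization principle that accounts for all collapsing, and a second one for valuations.

\subsection{Toroidalization of collapsing singularities}

We begin with the toric case. There, the valuations of log discrepancy at most one form a lattice polytope. By the inequalities of Mahler and Santal\'o, the local volume is small exactly when this polytope is large (cf.~\cite{MS21}). A bounded dilation of a large lattice polytope contains a long lattice segment, and the cone over a segment of height one is an $A_m$ singularity. Our main theorem says that the same picture holds without a torus action. We refer to Definition~\ref{def:Am} for the notion of an $A_m$ singularity over a point.

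\begin{introthm}\label{thm:main}
Let $n\geq 2$ be an integer and $\epsilon>0$. There exists a positive integer $C$, depending only on $n$ and $\epsilon$, with the following property. For a sequence $(X_i;x_i)$ of $n$-dimensional $\epsilon$-lc singularities, the following are equivalent:
\begin{enumerate}
\item The local volumes $\nvol(X_i;x_i)$ tend to zero.
\item There are $C$-complements $B_i$ of $(X_i;x_i)$ and $A_{m_i}$ singularities over $x_i$, with $m_i\to\infty$, whose exceptional divisors are log canonical places of $(X_i,B_i)$ and have log discrepancy at most $C$ with respect to $X_i$.
\item There are $A_{m_i}$ singularities over $x_i$, with $m_i\to\infty$, whose exceptional divisors have log discrepancies with respect to $X_i$ bounded independently of $i$.
\end{enumerate}
\end{introthm}

Hence, collapsing is detected by the integral points of the dual complex of a bounded complement. Together with~\cite{XZ24}, this gives a boundedness criterion that makes no reference to volumes.

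\begin{introcor}\label{cor:bounded}
Let $n,\epsilon$ and $C$ be as above, and let $m$ be a positive integer. Consider the $n$-dimensional $\epsilon$-lc singularities $(X;x)$ for which every $C$-complement has at most $m$ log canonical places that have center $x$ and log discrepancy at most $C$ with respect to $X$. Their local volumes are bounded away from zero. In particular, they are bounded up to special degeneration.
\end{introcor}

Exceptional singularities satisfy the hypothesis with $m=1$. For them, boundedness up to deformation is due to Han, Liu, and Moraga~\cite{HLM20}.

\subsection{Bounded toroidalization of finite actions}

The toroidalization in~\cite{Mor21} gives no control of the divisors that are extracted. The main step towards Theorem~\ref{thm:main} supplies this control.

\begin{introthm}\label{thm:group}
Let $n$ be a positive integer and $\epsilon>0$. There exists a positive integer $C$, depending only on $n$ and $\epsilon$, with the following property. Let $G$ be a finite group of automorphisms of an $n$-dimensional $\epsilon$-lc singularity $(X;x)$. Then there are
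\begin{enumerate}
\item[(i)] a normal abelian subgroup $A\triangleleft G$ of index at most $C$,
\item[(ii)] a $G$-invariant $C$-complement $B$, and
\item[(iii)] a $G$-equivariant projective birational morphism $Y\to X$, prime divisors $F_1,\dots,F_r$ on $Y$, and a component $Z$ of $F_1\cap\dots\cap F_r$,
\end{enumerate}
such that:
\begin{enumerate}
\item $(Y,F_1+\dots+F_r)$ is formally toric at the generic point of $Z$;
\item $A$ fixes $Z$ pointwise and acts there through the torus; and
\item the $F_i$ and all the exceptional divisors are log canonical places of $(X,B)$ with log discrepancy at most $C$ with respect to $X$.
\end{enumerate}
\end{introthm}

\subsection{Toroidalization of valuations}

A divisor of small log discrepancy need not be a log canonical place of any complement (Example~\ref{ex:E8}). One can then take a dlt modification, choose a new complement at the center of the divisor, and repeat. Our last theorem says that a bounded number of repetitions is enough. It assumes neither a bound on the local volume nor that the singularity is $\epsilon$-lc.

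\begin{introthm}\label{thm:val}
Let $n$ be a positive integer and $a>0$. There exists $\ell$, depending only on $n$ and $a$, with the following property. Let $X$ be an $n$-dimensional klt variety and $F$ a prime divisor over $X$ of log discrepancy at most $a$. Then there is a sequence
\[
(X,0)=(X_0,E_0)\leftarrow (X_1,E_1)\leftarrow\dots\leftarrow(X_k,E_k),\qquad k\leq \ell,
\]
such that:
\begin{enumerate}
\item $X_{j+1}$ is a dlt modification of a complement of $(X_j,E_j)$ of index at most $\ell$, defined near the generic point of the center of $F$, and $E_{j+1}$ is the reduced part of the crepant boundary; and
\item $(X_k,E_k)$ is log smooth at the generic point of the center of $F$, and $\ord_F$ is monomial with respect to $E_k$.
\end{enumerate}
\end{introthm}

By the bound on minimal log discrepancies announced in~\cite{Lan26,Liu26}, the theorem applies with $a=n$ to the divisors that compute them. The closest earlier results concern ideals on smooth varieties. Kawakita showed that one weighted blow-up computes the minimal log discrepancy on a smooth surface~\cite{Kaw17}, and Ishii studied the number of weighted blow-ups needed on smooth threefolds~\cite{Ish21}.

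\subsection{About the proofs}

All three theorems rely on Birkar's complements~\cite{Bir19}, on the ACC for log canonical thresholds~\cite{HMX14}, and on the Cartier divisor conjecture of Birkar and Shokurov, proved in the recent preprint~\cite{OAI26}. Our use of $\pp^1$-links to move inertia groups follows~\cite[\S4]{Mor21}. The invariant in the proof of Theorem~\ref{thm:val} is modeled on the lexicographic invariants of resolution of singularities (see, e.g.,~\cite{ATW19}), with limits of thresholds in place of orders.

Our constants are not effective. We do not prove the ACC for minimal log discrepancies or the termination of flips, which motivate this circle of ideas. Section~\ref{sec:ex} explains what is missing.

\section{Preliminaries}

In this section, we fix notation and state the results that we use. We work over $\cc$ and follow~\cite{Kol13}. We freely use the extractions and minimal model programs of~\cite{BCHM10}.

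\subsection{Singularities}

A pair $(X,\Delta)$ has an effective rational boundary. We write $A_{X,\Delta}(F)$ for the log discrepancy of a prime divisor $F$ over $X$, and we extend it homogeneously to valuations. The pair is \emph{$\epsilon$-lc} if $A_{X,\Delta}(F)\geq\epsilon$ for every $F$. We always assume $\epsilon\leq1$. A klt or $\epsilon$-lc variety is $\qq$-Gorenstein by definition. A \emph{singularity} is a germ at a closed point. We allow ideals in the boundary and write $(X,\Delta+t\fa)$. The log canonical threshold at a point $\eta$, not necessarily closed, is denoted $\lct_\eta$.

An \emph{$N$-complement} of $(X,\Delta)$ at a point is a divisor $B\geq\Delta$ such that $(X,B)$ is lc and $N(K_X+B)\sim0$ near that point. Complements over a point of a base are defined in the same way near the fiber.

By~\cite{Li18,Liu18}, the local volume of an $n$-dimensional klt singularity is the positive number
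\begin{equation}\label{eq:liu}
\nvol(X;x)=\inf_v A_X(v)^n\vol(v)=\inf_\fa\lct_x(X;\fa)^n e(\fa).
\end{equation}
Here, $v$ runs over the valuations centered at $x$, and $\fa$ runs over the $\fm_x$-primary ideals.

\begin{definition}\label{def:Am}
An \emph{$A_m$ singularity over $x\in X$} consists of a birational morphism $W\to X$ from a normal variety and a codimension two point $\eta\in W$ mapping to $x$. We require that the exceptional locus of the minimal resolution of $\operatorname{Spec}\mathcal O_{W,\eta}$ is a chain of $m$ projective lines over the residue field, each of self-intersection $-2$. The corresponding $m$ prime divisors over $X$ are its \emph{exceptional divisors}.
\end{definition}

\begin{theorem}[\cite{XZ24}]\label{thm:XZ}
Fix $n$ and $c>0$. Every $n$-dimensional klt singularity of local volume at least $c$ specially degenerates to a member of a bounded family of klt singularities, and this family depends only on $n$ and $c$.
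\end{theorem}

\subsection{Thresholds and complements}

For a positive integer $q$, put
\[
\Phi_q=\{1-\tfrac1m\mid m\in\zz_{>0}\}\cup\left(\tfrac1q\zz\cap[0,1]\right).
\]

\begin{theorem}[{\cite[Theorems 1.1 and 1.11]{HMX14}}]\label{thm:ACC}
Fix $n$ and $q$. Consider the thresholds $\lct(X,\Delta;H)$, where $(X,\Delta)$ is an $n$-dimensional lc pair with coefficients in $\Phi_q$ and $H\neq0$ is an effective $\qq$-Cartier Weil divisor. They satisfy the ACC, and their accumulation points are rational.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.8]{Bir19}}]\label{thm:comp}
Fix $n$ and $q$. There exists $N$ with the following property. Let $X\to Z$ be a Fano type contraction with $\dim X=n$ and $\dim Z>0$. Let $(X,\Delta)$ be lc with coefficients in $\Phi_q$ and with $-(K_X+\Delta)$ nef over $Z$. Then $(X,\Delta)$ has an $N$-complement over every point of $Z$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{Bir23}}]\label{thm:pol}
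Fix $d$ and $\epsilon$. There exists $m$ such that $|mL|$ is birational whenever $L$ is a nef and big integral divisor on a $d$-dimensional projective $\epsilon$-lc variety $S$ and $L-K_S$ is pseudo-effective. In particular, $L^d\geq m^{-d}$.
\end{theorem}

Let $X$ be klt and let $\Delta$ be an effective $\qq$-Cartier divisor or a positive multiple of an ideal. The summation formula for multiplier ideals~\cite{Tak06,JM08} states that
\begin{equation}\label{eq:sum}
\mathcal J(X,\Delta+t(\fa+\fb))=\sum_{s+s'=t}\mathcal J(X,\Delta+s\fa+s'\fb),
\end{equation}
where $\fa+\fb$ on the left is the sum of ideals. If $(X,\Delta)$ is lc at $x$, it implies
\begin{equation}\label{eq:subadd}
\lct_x(X,\Delta;\fa+\fb)\leq\lct_x(X,\Delta;\fa)+\lct_x(X,\Delta;\fb).
\end{equation}
Indeed, this is immediate for the klt pairs $(X,(1-\gamma)\Delta)$, and we let $\gamma\to0$. We also use that the ideal of a point has threshold at most $\dim X$, and that thresholds are lower semicontinuous in families~\cite{Amb16}.

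The next statement is the case of the identity morphism in the Cartier divisor conjecture.

\begin{theorem}[\cite{OAI26}]\label{thm:BS}
Fix $n\geq1$ and $\epsilon$. There exists $\delta_0>0$ such that, for every closed point $x$ of an $n$-dimensional $\epsilon$-lc pair $(X,\Delta)$, there is an effective Cartier divisor $D$ through $x$ with $(X,\Delta+\delta_0D)$ lc at $x$.
\end{theorem}

\begin{lemma}\label{lem:BS}
For $n\geq1$ and $0<\epsilon\leq\frac12$, there is a rational number $\delta=\delta(n,\epsilon)\in(0,1)$ with the following property. Let $(X,\Delta)$ be a pair of dimension at most $n$. Let $\eta$ be a point of positive codimension, $\fm$ the ideal of its closure, $\fa$ a nonzero ideal, and $t\in\qq_{\geq0}$. Assume that
\[
A_{X,\Delta}(F)-t\ord_F(\fa)\geq\epsilon
\]
for every $F$ whose center contains $\eta$. Then $(X,\Delta+t\fa+\delta\fm)$ is klt at $\eta$.
\end{lemma}

\begin{proof}
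Shrink $X$ around $\eta$. Let $\Gamma$ be $t/k$ times the sum of the divisors of $k\gg0$ general elements of $\fa$. Then $(X,\Delta+\Gamma)$ is $\epsilon$-lc. Cut $X$ by $\dim\overline{\eta}$ general hyperplanes. The resulting pair is $\epsilon$-lc. By restricting a log resolution, we see that $\lct_\eta(X,\Delta+\Gamma;\fm)$ equals the threshold of the maximal ideal at a point where the slice meets $\overline\eta$. It suffices to take $\delta$ smaller than the constants of Theorem~\ref{thm:BS} in dimensions at most $n$.
\end{proof}

\subsection{Toroidal centers}\label{subsec:tor}

Let $(V,B)$ be an lc pair. A \emph{toroidal center} is a subvariety $Z$ of codimension $r$ that lies in $r$ distinct $\qq$-Cartier components $E_1,\dots,E_r$ of $\lfloor B\rfloor$. By~\cite[Proposition 34]{dFKX17}, at the generic point of $Z$ the pair is formally toric and $B=\sum E_i$. In particular, $Z$ is an lc center.

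The toric structure is given by a simplicial cone $\sigma$ and a lattice $\Lambda$ of rank $r$. Points of $\sigma$ define monomial valuations, and primitive lattice points define lc places. Rational subcones define birational models over a neighborhood of the generic point of $Z$.

A \emph{crepant Galois cover} is a finite Galois morphism of pairs $\pi\colon(X,B_X)\to(V,B)$ with $K_X+B_X=\pi^*(K_V+B)$. Since $B_X\geq0$, the branch divisor lies in the support of $B$. For a subvariety $Z\subset V$, let $i(Z)$ be the order of the subgroup of the Galois group that fixes a given component of $\pi^{-1}(Z)$ pointwise. We use the same notation on birational models of $V$, normalizing them in $\cc(X)$. By Abhyankar's lemma, over the generic point of a toroidal center the cover is toric. It is given by a sublattice $\Lambda'\subset\Lambda$, and the inertia group $\Lambda/\Lambda'$ acts through the torus.

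\section{Log canonical places of bounded log discrepancy}

In this section, we construct toroidal centers that have large inertia and whose divisors have bounded log discrepancy. We begin by producing one divisor.

\begin{lemma}\label{lem:place}
Fix $n,N$ and $\epsilon$. There exists $C$ with the following property. Let $X$ be an $n$-dimensional $\epsilon$-lc variety, and let $(X,B)$ be lc with $N(K_X+B)$ Cartier. Then every lc center $W$ of $(X,B)$ is the center of an lc place $F$ with $A_X(F)\leq C$.
\end{lemma}

\begin{proof}
Let $\eta$ be the generic point of $W$ and $\fm$ the ideal of $W$. Put $\epsilon'=\min\{\epsilon,\frac1{2N}\}$ and $\delta=\delta(n,\epsilon')$.

There is a rational $\gamma\in(0,\frac12)$, depending only on $n,N$ and $\epsilon$, such that $(X,(1-2\gamma)B+\delta\fm)$ is not lc at $\eta$. To see this, we may replace $\fm$ by the divisor $D$ of a general element, because $\delta<1$. If $(X,\delta D)$ is not lc at $\eta$, there is nothing to prove. Otherwise $\lct_\eta(X,\delta D;B)<1$, since $W$ is an lc center of $(X,B)$. Theorem~\ref{thm:ACC} bounds this threshold away from $1$.

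Let $L=\lceil n/\gamma\rceil$, choose $k$ with $kB$ Cartier, and put
\[
\fa=\mathcal O_X(-kB)+\fm^{kL},\qquad t=(1-\gamma)/k.
\]
By~\eqref{eq:sum},
\[
\mathcal J(X,t\fa+\delta\fm)=\sum_{s+s'=1-\gamma}\mathcal J\bigl(X,sB+(Ls'+\delta)\fm\bigr).
\]
In each summand, either $s\geq1-2\gamma$ or $Ls'\geq n$. So every summand vanishes at $\eta$, and $(X,t\fa+\delta\fm)$ is not klt there. By Lemma~\ref{lem:BS}, there is a divisor $F$ whose center contains $\eta$ and for which
\[
A_X(F)-(1-\gamma)\min\{\ord_F(B),\,L\ord_F(\fm)\}<\epsilon'.
\]
Since $A_X(F)\geq\epsilon'$, we have $\ord_F(\fm)>0$. Thus, the center of $F$ is $W$. The same inequality gives
\[
\gamma A_X(F)+(1-\gamma)A_{X,B}(F)<\epsilon'.
\]
Hence $A_X(F)<1/\gamma$ and $A_{X,B}(F)<1/N$. The last number lies in $\frac1N\zz_{\geq0}$, so it is zero.
\end{proof}

The following is a local version of~\cite[Lemma 4.4]{Mor21}.

\begin{lemma}\label{lem:inertia}
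Let $(X,B_X)\to(V,B)$ be a crepant Galois cover of lc pairs. Assume that all lc centers of $(V,B)$ contain a given point, not necessarily closed. Let $f\colon(\overline V,\overline B)\to(V,B)$ be a dlt modification. Then $i(Z)$ and $f(Z)$ are the same for all minimal lc centers $Z$ of $(\overline V,\overline B)$.
\end{lemma}

\begin{proof}
By~\cite[Theorem 4.40]{Kol13}, the minimal lc centers are $\pp^1$-linked. In particular, they have the same dimension and the same image. It suffices to compare two of them, $Z_1$ and $Z_2$, which are divisors on an lc center $W$ with $f(W)=f(Z_1)$. The pair $(W,B_W)$ given by adjunction is plt, since it has no lc center of smaller dimension.

Take a small $\qq$-factorialization of $W$ and run a $(K_W+B_W-Z_1)$-MMP with scaling over $f(W)$. It ends with a Mori fiber space $W'\to T$. Every step is $Z_1$-positive and crepant for $(W,B_W)$. By induction on the steps, the pair stays plt and no component of $\lfloor B_W\rfloor$ is contracted. Indeed, $Z_1$ cannot be contracted, and any other contracted component would meet $Z_1$, which is impossible on a plt pair.

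On $W'$, the divisor $Z_2$ is disjoint from the relatively ample divisor $Z_1$. So it is finite over $T$, and the general fiber $\Gamma$ is $\pp^1$. By adjunction, $\Gamma$ meets the boundary in exactly two points, one on each $Z_j$. As $W\dashrightarrow W'$ extracts no divisors, $W$ and $W'$ are isomorphic near $\Gamma$.

Let $W^\sharp$ be the normalization of a component of the preimage of $W$ on the cover. By repeated adjunction, $W^\sharp\to W$ is a crepant Galois cover. Over $\Gamma$, it is therefore branched at no more than these two points. Hence its ramification indices $e_1$ and $e_2$ along $Z_1$ and $Z_2$ agree. The toric description at the generic point of $Z_j$ gives $i(Z_j)=i(W)e_j$, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:cone}
Fix $n,N$ and $\epsilon$. There exists $C$ with the following property. Let $(X,B_X)\to(V,B)$ be a crepant Galois cover of $n$-dimensional lc pairs, with $X$ $\epsilon$-lc and $N(K_V+B)$ Cartier. Assume that all lc centers of $(V,B)$ contain a given point. Let $\nu$ be a nontrivial quasi-monomial valuation with $A_{X,B_X}(\nu)=0$. Let $A$ be a subgroup of the Galois group that preserves $\nu$ and acts trivially on its residue field.

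Then there are a projective crepant birational morphism $(V',B')\to(V,B)$ and a toroidal center $Z\subset E_1\cap\dots\cap E_r$ of $(V',B')$ such that:
\begin{enumerate}
\item $V'$ is $\qq$-factorial and every exceptional divisor is one of the $E_j$;
\item every divisor $F$ of the cover lying above some $E_j$ satisfies $A_X(F)\leq C$; and
\item $i(Z)\geq|A|$, and $Z$ maps onto the minimal lc center of $(V,B)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We construct models $(V_j,B_j)$ with toroidal centers $Z_j\subset E_1\cap\dots\cap E_j$ that satisfy (1) and (2) for a constant $C_j\geq1$ depending only on $n,N$ and $\epsilon$. Since $X$ is klt, $V$ has a small $\qq$-factorialization $V_0$. We put $Z_0=V_0$ and $C_0=1$.

Suppose that $V_j$ is given, and let $X_j$ be its normalization in $\cc(X)$. Divisors on $X_j$ that are invariant under the Galois group are $\qq$-Cartier, and so is $K_{X_j}$. The reduced exceptional divisor $\Xi$ of $X_j\to X$ lies in the crepant boundary, so $(X_j,\Xi)$ is lc. Hence, every divisor $P$ over $X$ satisfies
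\begin{equation}\label{eq:compare}
A_X(P)\leq A_{X_j}(P)+(C_j-1)\ord_P(\Xi)\leq C_jA_{X_j}(P).
\end{equation}
In particular, $X_j$ is $(\epsilon/C_j)$-lc and $V_j$ is klt.

If $Z_j$ contains no smaller lc center, we stop. Otherwise, choose an lc center $W\subsetneq Z_j$ and apply Lemma~\ref{lem:place} on $X_j$ to a component of its preimage. By~\eqref{eq:compare}, we get an lc place $F$ with $A_X(F)$ bounded. Let $E_{j+1}$ be the divisor over $V_j$ below $F$. The divisors above $E_{j+1}$ are the conjugates of $F$, so they satisfy the same bound.

If $W$ is a divisor, then $j=0$, and we take $V_1=V_0$ and $Z_1=W$. If not, let $V_{j+1}\to V_j$ be the $\qq$-factorial extraction of $E_{j+1}$. The divisor $-E_{j+1}$ is relatively ample, so $E_{j+1}$ is the whole preimage of $W$. Thus, it meets the strict transform of $Z_j$, and it does so in codimension one. We let $Z_{j+1}$ be a component of the intersection.

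The construction stops after $r\leq n$ steps, with a minimal lc center $Z=Z_r$ on $V'=V_r$. It remains to prove (3). Let $\overline V\to V'$ be a dlt modification. A monomial valuation at $Z$ with rationally independent weights has residue field $\cc(Z)$. So its center $\overline Z$ on $\overline V$ is an lc center birational to $Z$. Every lc center contained in $\overline Z$ maps onto $Z$, by minimality of $Z$. Hence $\overline Z$ is minimal. Moreover, $i(Z)\geq i(\overline Z)$.

The center of $\nu$ on the normalization of $\overline V$ in $\cc(X)$ is fixed pointwise by $A$. Its image in $\overline V$ is an lc center. Every minimal lc center $Z^*$ in this image has $i(Z^*)\geq|A|$. Similarly, some minimal lc center of $\overline V$ maps onto the minimal lc center of $(V,B)$. Lemma~\ref{lem:inertia} now gives (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
We use~\cite[Theorem 8.1]{Mor21}, which provides a constant $c=c(n)$ and the following data. First, there is a $c$-complement $B$ of $X$ that is the crepant pullback of a $c$-complement on $V=X/G$. Second, there is a subgroup $A_0\leqslant G$ of index at most $c$. Third, there is a model of $X$ with a formally toric stratum of lc places of $(X,B)$, which $A_0$ fixes pointwise and along which it acts through the torus.

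If $A_0$ is trivial, we take $Y=X$ and $r=0$. Otherwise, let $\nu$ be a monomial valuation at this stratum with rationally independent weights. Then $A_0$ preserves $\nu$ and acts trivially on its residue field. Shrink $V$ so that all lc centers contain the image of $x$, and apply Proposition~\ref{prop:cone}. Let $Y$ be the normalization of $V'$ in $\cc(X)$. The inertia group of a component above the toroidal center has index at most $c$ and acts through the torus. We take $A$ to be its normal core.
\end{proof}

\section{Toroidalization of collapsing singularities}

In this section, we prove Theorem~\ref{thm:main}. Throughout, $n\geq2$.

\subsection{From small volume to toric singularities}

First, we find a divisor of bounded log discrepancy that computes the local volume up to a constant.

\begin{lemma}\label{lem:deep}
There exist $N=N(n)$ and $C=C(n,\epsilon)$ with the following property. Let $(X;x)$ be an $n$-dimensional $\epsilon$-lc singularity. Then there are an $N$-complement $B$ and a projective birational morphism $Y\to X$, with $Y$ $\qq$-factorial and with a single exceptional divisor $E$, such that:
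\begin{enumerate}
\item $E$ is an lc place of $(X,B)$ with center $x$, and $-E$ is nef over $X$;
\item $A_X(P)\leq C A_Y(P)$ for every divisor $P$ over $X$; and
\item $0<(-E|_E)^{n-1}\leq C\,\nvol(X;x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:ACC}, we can fix a rational $\epsilon'\in(0,\epsilon/2]$ with the following property: if $S$ is a prime divisor on a $\qq$-factorial $n$-fold $U$ and $(U,(1-\epsilon')S)$ is lc, then $(U,S)$ is lc. Put $\delta=\delta(n,\epsilon')$ and $\gamma=\delta/(2n+2)$. Write $\fm=\fm_x$.

By~\eqref{eq:liu}, there is an $\fm$-primary ideal $\fa$ with threshold $t_0$ and $t_0^ne(\fa)\leq2\nvol(X;x)$. Replacing $\fa$ by a power, we assume $t_0\leq1$. Put $k=\lceil1/t_0\rceil$, $\fb=\fa+\fm^k$, and $t=\lct_x(X;\fb)$. By~\eqref{eq:subadd}, we have $t\leq(n+1)t_0$. Therefore,
\[
t^ne(\fb)\leq2(n+1)^n\,\nvol(X;x)\qquad\text{and}\qquad kt\leq2n+2.
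\]
A divisor $F$ that computes $t$ satisfies
\[
A_X(F)-(1-\gamma)t\ord_F(\fb)=\gamma t\ord_F(\fb)\leq\gamma tk\ord_F(\fm)\leq\delta\ord_F(\fm).
\]
So $(X,(1-\gamma)t\fb+\delta\fm)$ is not klt. By Lemma~\ref{lem:BS}, there is a divisor $E$ with
\[
\gamma A_X(E)\leq A_X(E)-(1-\gamma)t\ord_E(\fb)<\epsilon'.
\]
Thus $A_X(E)<1/\gamma$. Since $A_X(E)\geq\epsilon$, we also have $t\ord_E(\fb)>\epsilon/2$. It follows that $E$ has center $x$ and
\begin{equation}\label{eq:volE}
\vol(\ord_E)\leq\frac{e(\fb)}{\ord_E(\fb)^n}\leq2\left(\frac{2n+2}{\epsilon}\right)^n\nvol(X;x).
\end{equation}

Using general elements of $\fb$, we find a klt pair $(X,\Gamma)$ with $A_{X,\Gamma}(E)<\epsilon'$. So $E$ can be extracted on a $\qq$-factorial model $Y$ that is of Fano type over $X$. After running a $(-E)$-MMP, which cannot contract $E$, we may assume that $-E$ is nef over $X$. It is then semiample, and $(-E|_E)^{n-1}=\vol(\ord_E)$. This number is positive by~\eqref{eq:liu}, so~\eqref{eq:volE} gives (3).

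Next, run a $-(K_Y+E)$-MMP over $X$, ending with a model $Y_1$. It does not contract $E$, for otherwise $E$ would have negative log discrepancy over the klt variety $Y_1$. The crepant boundary of $(X,\Gamma)$ on $Y_1$ is at least $(1-\epsilon')E_1$, where $E_1$ is the strict transform of $E$. Hence $(Y_1,E_1)$ is lc. By Theorem~\ref{thm:comp}, it has an $N$-complement over $x$. Its push-forward $B$ to $X$ satisfies (1). Finally, $(Y,E)$ is lc, and (2) follows as in~\eqref{eq:compare}.
\end{proof}

A small intersection number forces a large denominator. The next lemma finds it on the dual complex.

\begin{lemma}\label{lem:denom}
For every positive integer $I$, there exists $c=c(n,\epsilon,I)>0$ with the following property. If $\nvol(X;x)<c$ in Lemma~\ref{lem:deep}, then $(X,B)$ has an lc place $P$ for which the denominator of $\ord_P(E)$ is greater than $I$.
\end{lemma}

\begin{proof}
Suppose that all these denominators are at most $I$. Let $g\colon\overline Y\to Y$ be a $\qq$-factorial dlt modification of the crepant pullback of $(X,B)$. Let $S$ be the strict transform of $E$. Adjunction gives a projective dlt pair $(S,B_S)$ with $N(K_S+B_S)\sim0$. The divisor $L=-g^*E|_S$ is nef and big, and $L^{n-1}=(-E|_E)^{n-1}$.

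By assumption, $I!\,g^*E$ is a Weil divisor. Let $D$ be a prime divisor on $S$. If $D\subset\lfloor B_S\rfloor$, then $\overline Y$ is smooth at the generic point of $D$. Otherwise, $\overline Y$ has there a cyclic quotient singularity of some order $k$, and
\[
1-\tfrac1k\leq\operatorname{coeff}_D(B_S)\leq1-\tfrac1N.
\]
So $k\leq N$. We conclude that $N!\,I!\,L$ is $\qq$-linearly equivalent to an integral divisor.

Replace $S$ by a small $\qq$-factorialization. Then $S$ is $\frac1N$-lc. Indeed, the lc places of $(S,B_S)$ have centers that meet the smooth locus, and all other divisors have log discrepancy at least $\frac1N$ with respect to $(S,B_S)$. As $-K_S\sim_\qq B_S\geq0$, Theorem~\ref{thm:pol} bounds $L^{n-1}$ from below in terms of $n$ and $I$. By Lemma~\ref{lem:deep}(3), this bounds $\nvol(X;x)$ from below.
\end{proof}

\begin{lemma}\label{lem:lattice}
Fix $n,m,\epsilon$ and $C$. There exists $I$ with the following property. Let $\Lambda$ be a lattice of rank $r\leq n$. Let $f_1,\dots,f_r\in\Lambda$ span a cone $\sigma$ and a sublattice of finite index greater than $I$. Let $\alpha$ be a linear function with $\alpha(f_j)\leq C$ for all $j$, and with $\alpha\geq\epsilon$ on the nonzero lattice points of $\sigma$. Then there is a basis $e,u$ of a saturated rank two sublattice such that the points
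\[
e,\ e+u,\ \dots,\ e+(m+1)u
\]
lie in the interior of $\sigma$ and satisfy $\alpha\leq2nC$.
\end{lemma}

\begin{proof}
Put $h_0=2nC/\epsilon$, $K=\lceil(m+2)h_0\rceil$, and $I=K^n$. We use coordinates with respect to the $f_j$. By the pigeonhole principle, there is a primitive $u\in\Lambda$ all of whose coordinates have absolute value less than $1/K$. Put $f=\sum f_j$. The vector $u$ is not proportional to $f$, for otherwise $u$ or $-u$ would be a point of $\sigma$ with $\alpha<\epsilon$.

In the plane spanned by $f$ and $u$, the lattice points lie on the lines $\frac khf+\mathbb Ru$, with $k\in\zz$, for some positive integer $h$. On each line, they form a coset of $\zz u$. For $k=\lceil h/K\rceil$, choose a lattice point $\frac khf+\theta u$ with $|\theta|\leq\frac12$. Its coordinates are positive and at most $\frac1h+\frac3{2K}$. Hence
\[
\epsilon\leq nC\left(\frac1h+\frac3{2K}\right)\leq\frac{nC}h+\frac\epsilon2,
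\]
and so $h\leq h_0$. Now take the lattice point $e=\frac1hf+\theta u$ with $0\leq\theta<1$. Since $(m+2)/K\leq1/h$, the listed points have all their coordinates in $(0,2)$.
\end{proof}

\begin{proposition}\label{prop:forward}
There exists $C=C(n,\epsilon)$ such that, for every $m$, there is $c>0$ with the following property. Every $n$-dimensional $\epsilon$-lc singularity with $\nvol(X;x)<c$ has a $C$-complement $B$ and an $A_m$ singularity over $x$ whose exceptional divisors $F$ satisfy $A_{X,B}(F)=0$ and $A_X(F)\leq C$.
\end{proposition}

\begin{proof}
Take $N,B,Y$ and $E$ from Lemma~\ref{lem:deep}, and call its constant $C_1$. Then $Y$ is $\epsilon_1$-lc for $\epsilon_1=\epsilon/C_1$. Let $C_2$ be the constant of Proposition~\ref{prop:cone} for $n,N,\epsilon_1$. Let $I$ be the constant of Lemma~\ref{lem:lattice} for $n,m,\epsilon_1,C_2$. Take $c$ and $P$ from Lemma~\ref{lem:denom}.

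Let $\eta$ be the generic point of the center of $P$ on $Y$. It lies on $E$, because $\ord_P(E)\neq0$. Choose a neighborhood $V$ of $\eta$ in which all lc centers contain $\eta$ and on which the index one cover $V^\sharp\to V$ of $E$ at $\eta$ is defined. This cover is cyclic and quasi-\'etale, so $V^\sharp$ is $\epsilon_1$-lc. Its inertia group over $P$ has order equal to the denominator of $\ord_P(E)$, which is greater than $I$.

Proposition~\ref{prop:cone} gives a toroidal center $Z$, whose generic point maps to $\eta$, with cone $\sigma$ and lattices $\Lambda'\subset\Lambda$ of index greater than $I$. All the exceptional divisors of that model are toroidal at $Z$. So $A_Y$ is linear on $\sigma$. It is at least $\epsilon_1$ on the nonzero points of $\sigma\cap\Lambda$. The primitive generators $f_j\in\Lambda'$ of the rays correspond to divisors $F_j$ over $V^\sharp$, and $A_Y(f_j)=A_{V^\sharp}(F_j)\leq C_2$.

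Apply Lemma~\ref{lem:lattice}. The cone spanned by $e$ and $e+(m+1)u$ defines an $A_m$ singularity. It lies over the generic point of $Z$, and hence over $x$. Its exceptional divisors correspond to $e+u,\dots,e+mu$. They are lc places of $(X,B)$, and their log discrepancies with respect to $X$ are at most $2nC_1C_2$. We take for $C$ a multiple of $N$ that exceeds this number.
\end{proof}

\subsection{From toric singularities to small volume}

Let $R$ be a domain essentially of finite type over $\cc$ whose fraction field has transcendence degree $n$. We say that distinct prime divisors $F_1,\dots,F_m$ over $\operatorname{Spec}R$ form a \emph{concave chain} if $s\mapsto\ord_{F_s}(f)$ is concave for every nonzero $f\in R$. The exceptional divisors of an $A_m$ singularity over $x$ form a concave chain on $\mathcal O_{X,x}$. This is because a principal divisor has degree zero on each $(-2)$-curve.

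Recall that the Mather log discrepancy of $F$ is the positive integer
\[
\widehat A_R(F)=1+\min\{\ord_F(df_1\wedge\dots\wedge df_n)\mid f_1,\dots,f_n\in R\}.
\]

\begin{lemma}\label{lem:chain}
Assume that all local rings of $R$ have multiplicity at most $e$. Let $F_1,\dots,F_m$ be a concave chain with $\widehat A_R(F_s)\leq b$ for all $s$. Then $m$ is bounded in terms of $b$ and $e$.
\end{lemma}

\begin{proof}
We use induction on the integer $b$, the case $b=0$ being empty. A nonnegative concave function that vanishes at an interior point vanishes identically. So $F_2,\dots,F_{m-1}$ have a common center $\fp$. We discard $F_1$ and $F_m$ and localize at $\fp$. Let $d$ be the height of $\fp$. If $d=1$, at most $e$ discrete valuation rings dominate $R$, and we are done. Assume $d\geq2$.

The module $\Omega_R$ is generated by the differentials of elements of $\fp$ and of $n-d$ further elements. So $\Omega^n_R$ is generated by wedges that involve at least $d$ differentials of elements of $\fp$. Such a wedge has order at least $d\ord_F(\fp)-1$ along a divisor $F$. Hence $1\leq\ord_{F_s}(\fp)\leq b$.

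The function $s\mapsto\ord_{F_s}(\fp)$ is concave and integer valued. After discarding at most $b$ terms at each end, it is constant. We may assume that at least three terms remain. Choose $f\in\fp$ that attains this constant at an interior term. By concavity, $f$ attains it at every remaining term. Every element of $R'=R[\fp/f]$ has the form $g/f^k$ with $g\in\fp^k$. So the remaining divisors form a concave chain on $R'$.

For $g\in R'$, we have $d(fg)=g\,df+f\,dg$. So the above generators of $\Omega_R^n$ map into $f^{d-1}\Omega^n_{R'}$, and $\widehat A_{R'}(F_s)\leq b-1$. Multiplicities do not increase when we blow up the maximal ideal~\cite{Ben70}. The induction hypothesis applies to $R'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:forward} shows that (1) implies (2), and (2) clearly implies (3).

Assume (3), with log discrepancies at most $a$. Suppose that the local volumes are bounded below along a subsequence. In the bounded family of Theorem~\ref{thm:XZ}, the multiplicity is at most some $e$, and the threshold of the Jacobian ideal is at least some $c>0$. The relative Jacobian ideal commutes with base change. By semicontinuity, the same two bounds hold for $(X_i;x_i)$.

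On a normal $\qq$-Gorenstein variety, the Jacobian discrepancy is at most the usual one~\cite{dFD14}. Therefore, each exceptional divisor $F$ of the $A_{m_i}$ singularity satisfies
\[
\widehat A_{\mathcal O_{X_i,x_i}}(F)\leq A_{X_i}(F)+\ord_F(\operatorname{Jac}_{X_i})\leq a+a/c.
\]
By Lemma~\ref{lem:chain}, the $m_i$ are bounded along the subsequence. This contradiction proves (1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bounded}]
Apply Proposition~\ref{prop:forward} with $m+1$, and then Theorem~\ref{thm:XZ}.
\end{proof}

\section{Toroidalization of valuations}

In this section, we prove a version of Theorem~\ref{thm:val} for pairs.

\begin{definition}
Let $(X,\Delta)$ be an lc pair with $X$ klt, and let $F$ be a prime divisor over $X$. We always write $\eta$ for the generic point of the center of $F$. A \emph{step of index $N$} is the following operation. We shrink $X$ around $\eta$ and choose an $N$-complement $B$ of $(X,\Delta)$. We then take a $\qq$-factorial dlt modification $(X',B')\to(X,B)$. The outcome is the dlt pair $(X',\Delta')$, where $\Delta'$ has coefficient one along $\lfloor B'\rfloor$ and agrees elsewhere with the strict transform of $\Delta$.
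\end{definition}

\begin{theorem}\label{thm:steps}
Fix $n,q$ and $a$. There exists $\ell$ with the following property. Let $(X,\Delta)$ be an $n$-dimensional lc pair with $X$ klt and with coefficients in $\Phi_q$. Let $F$ be a prime divisor with $A_{X,\Delta}(F)\leq a$. Then there is a nonempty sequence of at most $\ell$ steps, each of index at most $\ell$, whose outcome has $F$ as an lc place.
\end{theorem}

Since the lc places of a dlt pair are monomial at log smooth strata, this implies Theorem~\ref{thm:val}. As $\Phi_q$ contains the standard coefficients, the theorem also applies to quotients by finite groups, with a constant independent of the group.

\begin{proof}
Suppose not. For each $i$, choose $(X_i,\Delta_i,F_i)$ for which the conclusion fails with $\ell=i$. Fix a nonprincipal ultrafilter on the indices. All assertions below hold for almost all $i$, all limits are ultralimits, and we drop $i$ from the notation.

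A \emph{state} is a sequence of pairs obtained from the given one by a bounded number of steps of bounded index. In a state, $F$ is never an lc place of a complement of bounded index. Otherwise, one more step would give the conclusion.

\medskip

{\it Step 1:} We introduce stable markings.

\medskip

A \emph{marking} of length $k$ on a state $(X,\Delta)$ consists of effective $\qq$-Cartier Weil divisors $H_1,\dots,H_k$ and positive rational numbers $t_1,\dots,t_k$. The numbers are independent of $i$. We put
\[
\Delta^{(j)}=\Delta+t_1H_1+\dots+t_jH_j,
\]
and we require that $(X,\Delta^{(k)})$ is lc at $\eta$. Near $\eta$, the coefficients of $\Delta^{(k)}$ lie in $\Phi_{q'}$ for some $q'$ depending only on $q$ and the $t_j$. Indeed, along $H_j$ the coefficients of $\Delta$ are at most $1-t_j$, so they lie in a finite set.

A step is \emph{compatible} with the marking if its complement $B$ satisfies $B\geq\Delta^{(k)}$. In that case, we replace each $H_j$ by its strict transform with the components of $\lfloor B'\rfloor$ removed. This gives a marking of the outcome. The new $\Delta^{(j)}$ is at least the crepant pullback of the old one. Hence,
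\begin{equation}\label{eq:mono}
A_{X,\Delta^{(j)}}(F)\text{ does not increase under compatible steps.}
\end{equation}

A \emph{descendant} is a marked state obtained by a bounded number, possibly zero, of compatible steps of bounded index. The marking is \emph{stable} if every descendant satisfies
\[
\lim\lct_\eta(X,\Delta^{(j-1)};H_j)=t_j\qquad\text{for }1\leq j\leq k.
\]
The empty marking is stable, and descendants of stable markings are stable.

\medskip

{\it Step 2:} We show that a stable marking of length $k$ yields one of length $k+1$.

\medskip

By Theorem~\ref{thm:comp}, there is $N\geq2$ such that $(X,\Delta^{(k)})$ has an $N$-complement at $\eta$ in every descendant. Put $\delta=\delta(n,1/N)$. Let $c\in[0,a]$ be the infimum of $\lim A_{X,\Delta^{(k)}}(F)$ over all descendants. We pass to a descendant with
\begin{equation}\label{eq:near}
\lim A_{X,\Delta^{(k)}}(F)<c+\delta.
\end{equation}

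Perform one more compatible step of index $N$, and denote the resulting dlt pair with its complement by $(X,B)$. We can choose the modification so that $\eta$ is not the generic point of a stratum of $\lfloor B\rfloor$. Indeed, suppose it is. Consider the monomial valuation that agrees with $\ord_F$ on the components of $\lfloor B\rfloor$, and extract also the corresponding lc place $P$. Over $\eta$, the new model is toric, as it extracts only monomial valuations. On it, the center of $F$ lies in $P$ and in no other component of the reduced boundary. It is not equal to $P$, because $F$ is not an lc place.

Let $S$ be the smallest stratum containing $\eta$, with $S=X$ if there is none. The pair $(S,B_S)$ given by adjunction is klt at $\eta$, and $N(K_S+B_S)$ is Cartier. So it is $\frac1N$-lc near $\eta$. By Lemma~\ref{lem:BS}, a general function $\bar h$ on $S$ vanishing at $\eta$ makes $(S,B_S+\delta\operatorname{div}\bar h)$ klt at $\eta$. Lift it to a function $h$ on $X$ and put $H=\operatorname{div}h$. By inversion of adjunction~\cite{Kaw07}, $(X,B+\delta H)$ is lc at $\eta$. Therefore,
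\[
t:=\lim\lct_\eta(X,\Delta^{(k)};H)\geq\delta\qquad\text{and}\qquad\ord_F(H)\geq1.
\]
By Theorem~\ref{thm:ACC}, the number $t$ is rational and the thresholds are at least $t$. So adding $(H,t)$ gives a marking of length $k+1$.

The transform of $H$ passes through $\eta$ in every descendant of the longer marking. If it did not, then $\Delta^{(k)}$ and $\Delta^{(k+1)}$ would agree near $\eta$ in that descendant. By~\eqref{eq:mono} and~\eqref{eq:near}, we would get $\lim A_{X,\Delta^{(k)}}(F)<c$ there. This contradicts the definition of $c$.

Thus, in every descendant the limit threshold of $H$ lies in $[t,1]$. If it is some $t'>t$ in one of them, we pass to that descendant and replace $t$ by $t'$. Theorem~\ref{thm:ACC} shows again that this is a marking. Steps compatible with $t'$ are compatible with $t$, so the previous paragraph continues to apply. The successive values $t<t'<\cdots$ lie in the closure of a fixed ACC set, and this closure satisfies the ACC. So the process stops, and we have a stable marking of length $k+1$.

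\medskip

{\it Step 3:} We show that there is no stable marking of length $n+1$.

\medskip

Suppose there is one. Let $x$ be a general closed point of the center of $F$. Passing to index one covers, we may assume that $H_j=\operatorname{div}h_j$ near $x$. Write $\lambda_j(f)=\lct_x(X,\Delta^{(j)};f)$, with $\lambda_j(0)=0$. Stability gives
\[
\lim\lambda_{j-1}(h_j)=t_j\qquad\text{and}\qquad\lim\lambda_j(h_j)=0.
\]
Put $\tau=\min_jt_j$. Let $P$ be a nonzero complex polynomial in the variables $z_{j+1},\dots,z_{n+1}$. It may depend on $i$, but its degree is at most a fixed $D$. We claim that
\begin{equation}\label{eq:poly}
\lim\frac1{\lambda_j(P(h))}\leq\frac D\tau.
\end{equation}

We prove this by descending induction on $j$. For $j=n+1$, the polynomial is a nonzero constant and the left side is zero. For $j\leq n$, write
\[
P=z_{j+1}^{\,d}\,Q,\qquad Q=P_1+z_{j+1}P_2,
\]
where $P_1\neq0$ does not involve $z_{j+1}$. We may assume that $d$ is independent of $i$. Since $P_1(h)$ lies in the ideal $(Q(h),h_{j+1})$, inequality~\eqref{eq:subadd} gives
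\[
\lambda_{j+1}(P_1(h))\leq\lambda_{j+1}(Q(h))+\lambda_{j+1}(h_{j+1})\leq\lambda_j(Q(h))+\lambda_{j+1}(h_{j+1}).
\]
The last term tends to zero. By induction, $\lim1/\lambda_j(Q(h))\leq(D-d)/\tau$. The reciprocal of the threshold is subadditive on products, so~\eqref{eq:poly} follows.

Now choose integers $D$ and $m$ with
\[
\binom{D+n+1}{n+1}>\binom{m+n-1}{n}\qquad\text{and}\qquad\frac mn>\frac D\tau.
\]
This is possible because the first inequality allows $m$ to be of order $D^{1+1/n}$. Let $\mathcal P$ be the projective space of polynomials of degree at most $D$ in $n+1$ variables. By~\eqref{eq:poly}, none of them vanishes identically at $(h_1,\dots,h_{n+1})$. The set
\[
\{(y,P)\in X\times\mathcal P\mid\lct_y(X;P(h))\leq n/m\}
\]
is closed by semicontinuity. By the first inequality, at every smooth point $y$ some $P(h)$ has multiplicity at least $m$. So this set dominates $X$. As $\mathcal P$ is proper, it surjects onto $X$. Thus $\lambda_0(P(h))\leq n/m$ for some $P$, contradicting~\eqref{eq:poly}.

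\medskip

Steps 2 and 3 are incompatible, and the theorem follows.
\end{proof}

\section{Examples and Questions}\label{sec:ex}

In this section, we illustrate the hypotheses of the theorems and record what remains open.

\begin{example}\label{ex:cA}
Collapsing need not be visible in the fundamental group. The terminal singularity
\[
X_k=\{xy=z^k+w^{k+1}\}\subset\cc^4
\]
has a simply connected link. Use $x,z,w$ as birational coordinates, and let $B=\{zw=0\}$. The form $\frac{dx}x\wedge\frac{dz}z\wedge\frac{dw}w$ generates $K_{X_k}+B$, so $B$ is a $1$-complement. The cone spanned by the weights $(0,1,1)$ and $(k,1,1)$ defines an $A_{k-1}$ singularity over the origin. Its exceptional divisors have weights $(s,1,1)$ with $0<s<k$. They are lc places of $B$, and each has log discrepancy $2$ with respect to $X_k$. So the local volumes tend to zero.
\end{example}

\begin{example}
Theorem~\ref{thm:main} needs the $\epsilon$-lc hypothesis. Let $G_k\subset{\rm GL}_2(\cc)$ be generated by the binary icosahedral group and the scalars of order $k$, where $k$ is prime to $30$. The quotient $\cc^2/G_k$ has local volume $1/(30k)$. It is exceptional, so each complement has at most one lc place. Thus (1) holds and (2) fails.
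\end{example}

\begin{example}\label{ex:E8}
One step is not enough in Theorem~\ref{thm:val}. The $E_8$ surface singularity is exceptional. Of the eight curves on its minimal resolution, all of log discrepancy one, only the central curve is an lc place of a complement.
\end{example}

\begin{question}
Can one take $m$ of order $\nvol(X;x)^{-1/n}$ in Proposition~\ref{prop:forward}?
\end{question}

Our proof passes through a least common multiple in Lemma~\ref{lem:denom}, so it gives a much weaker bound.

\begin{question}
Fix a projective klt variety $X$ and a number $a$. Consider the $A_m$ singularities with log discrepancies at most $a$ over points of the models in a $K_X$-MMP. Is $m$ bounded along the program?
\end{question}

By Theorem~\ref{thm:main}, this is equivalent to a lower bound for the local volumes of these models. Such a bound controls the Cartier indices~\cite{XZ21}. Together with the semicontinuity announced in~\cite{Lan26,Liu26}, it would give termination by Shokurov's argument~\cite{Sho04}.

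Finally, Theorem~\ref{thm:val} expresses a minimal log discrepancy through a bounded number of toroidal modifications. It does not control the log discrepancies of the intermediate divisors. To deduce the ACC for minimal log discrepancies along these lines, one would need to move the computing divisor along the long chains of Theorem~\ref{thm:main}. We do not know how to do this in general.

\end{document}
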